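\documentclass[aps,prd,12pt,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A converse to generalised self-duality for BPS theories with any number of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalised self-duality turns a topological charge into a lower bound on the energy. It does not say whether a given theory has such a bound, or whether the best bound is sharp. We answer both questions for the theories in $d\ge3$ space dimensions whose energy density is the square of the pullback of a $d$-form plus a potential. The form, the vacuum manifold and the dimension of the target space are arbitrary. We prove that, in every topological sector, the infimum of the energy equals the largest self-dual charge. It follows that the energy is exactly linear in the charge, and that the known transformations between BPS theories extend to target spaces of different dimensions. It also follows that the $SU(N)$ version of the BPS Skyrme model has no ground state of nonzero baryon number for $N\ge3$. Counterexamples show that the converse fails for $d=2$, and for energies built from two forms.
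\end{abstract}

\maketitle

\section{Introduction}

The energy of a topological soliton is seldom known exactly. The best known exceptions are the BPS theories \cite{MS,BPS}, in which a homotopy invariant bounds the energy from below and the fields reaching the bound solve first order equations. Adam, Ferreira, da Hora, Wereszczynski and Zakrzewski \cite{AFHWZ} derived such theories from a generalised notion of self-duality. If $Q=\int A\widetilde A$ is a homotopy invariant, then $\frac12\int(A^2+\widetilde A^2)\ge|Q|$, with equality for $A=\pm\widetilde A$. Their main application was to the energy
\begin{equation}\label{E}
E[\vp]=\frac12\int d^dx\,\big(J^2+V(\vp)\big),\qquad J\,d^dx=\vp^*\omega ,
\end{equation}
where $\vp$ takes values in a $d$-dimensional target space with volume form $\omega$. The BPS Skyrme model \cite{BPSSk} and its planar relatives \cite{Speight} are of this type. Taking $A=J$ and $\widetilde A=\sqrt V$, they extended the deformation procedure of Bazeia and collaborators \cite{Bazeia} to higher dimensions and related skyrmions to monopoles.

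This construction needs exactly $d$ fields, since that is what makes $\sqrt V\omega$ closed. With more fields the energy (\ref{E}) still makes sense, but $\int J\sqrt V$ is in general no longer a homotopy invariant. One may try other closed forms $f\omega$ with $f^2\le V$. There is no evident reason why the best of them should give the true energy.

Later work has taken self-duality to multi-field kinks, Skyrme models, monopoles and symmetric spaces \cite{later,review}, each time starting from a charge and building an energy to match. The first order Euler--Lagrange method \cite{FOEL} starts from the energy, but gives sufficient conditions only. For general Skyrme-type models there are lower bounds which need not be sharp \cite{bounds}.

The closest results towards a converse come from geometric measure theory. White \cite{White} showed that, in three or more dimensions, minimising area in a homotopy class reduces to minimising over {\em integer} cycles. Federer \cite{Federer} showed that closed forms, or calibrations \cite{HL}, compute the minimum over {\em real} cycles. The two minima agree in codimension one \cite{Federer}, but in higher codimension they can differ \cite{gap}. For Euclidean fillings a recent preprint compares them up to a constant factor \cite{fill}. With $d+2$ or more fields, these results suggest an exact converse only in the limit of infinite charge.

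The aim of this paper is to prove the converse for (\ref{E}) at every charge and for any number of fields. The new step is that the gap between integer and real cycles closes, in every codimension, when the energy is built from one form. On any $(d+1)$-dimensional surface a $d$-form is the flux of a vector field, and the walls of its flux tubes cost no energy. We use these tubes to replace real cycles by integer ones.

In Section II we define the self-dual charges and state the theorem. In Section III we reduce it, following White and Federer, to a comparison of integer and real chains, and Section IV makes this comparison. Section V treats transformations between target spaces, and Section VI gives examples in three dimensions. Section VII shows that neither the restriction on $d$ nor the restriction to one form can be dropped.

\section{Generalised self-duality and its converse}

\subsection{Fields and sectors}

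Let $M$ be a connected manifold without boundary, of any dimension $m$. Let $\omega$ be a smooth $d$-form on $M$, not necessarily closed. Let $V\ge0$ be continuous, and put $w=\sqrt V$.

Fix a smooth map $\nu:S^{d-1}\to M$ with $V\circ\nu=0$. A {\em field} is a smooth map $\vp:\R^d\to M$ equal to $\nu(x/|x|)$ for large $|x|$. Constant $\nu$ gives the Skyrme-type topology of \cite{AFHWZ}, and non-constant $\nu$ includes the monopole type. A {\em sector} $\cS$ is a class of fields under homotopies that are fixed outside a ball. We write
\begin{equation}
\cE(\cS)=\inf_{\vp\in\cS}E[\vp].
\end{equation}
Fields and homotopies lift to the universal cover of $M$ with the same energy. We therefore assume that $M$ is simply connected. For any other target, the functions $f$ below are functions on its universal cover.

\subsection{Topological charges}

We call a measurable function $f$ on $M$ {\em admissible} if
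\begin{equation}\label{adm}
|f|\le w,\qquad d(f\omega)=0\quad\mbox{in the sense of distributions}.
\end{equation}
To integrate such forms we use Wolfe's theorem and Whitney's theory of flat forms \cite{Whitney}, in the following form.

\medskip
\noindent{\em On a convex open subset of $\R^m$, bounded measurable closed $d$-forms $\Omega$ correspond one-to-one to the linear functionals $X$ on polyhedral $d$-chains that vanish on boundaries and are bounded by a constant times the volume. The correspondence is $X(\sigma)=\lim_{\epsilon\to0}\int_\sigma\Omega_\epsilon$, where $\Omega_\epsilon$ is a mollification of $\Omega$. The same limit defines $X$ on smooth simplices, independently of the mollifier and of the coordinates.}
\medskip

Thus an admissible $f$ defines a functional $X_f$ on smooth singular $d$-chains in $M$, which is invariant under subdivision and vanishes on boundaries. Since $w$ and $\omega$ are continuous, the limit obeys
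\begin{equation}\label{F}
|X_f(\sigma)|\le F(\sigma):=\int w(\sigma)\,|\sigma^*\omega|
\end{equation}
for every smooth $d$-simplex $\sigma$.

Given a field $\vp$, choose an affine simplex $\Delta\subset\R^d$ whose interior contains a ball outside which $\vp=\nu(x/|x|)$. The restriction
\begin{equation}
c=\vp|_\Delta
\end{equation}
is a single singular simplex. We define $Q_f=X_f(c)$. Chains lying in the vacuum have $F=0$, so $Q_f$ depends only on the sector.

Apply (\ref{F}) to the restrictions of $\vp$ to smaller affine simplices. The Radon--Nikodym theorem then gives a function $\widetilde A$ on $\R^d$ with $|\widetilde A|\le w(\vp)$ and $Q_f=\int J\widetilde A$. For continuous $f$ we may take $\widetilde A=f(\vp)$. Completing the square,
\begin{equation}\label{square}
E[\vp]=Q_f(\cS)+\frac12\int d^dx\,(J-\widetilde A)^2+\frac12\int d^dx\,\big(V(\vp)-\widetilde A^2\big).
\end{equation}
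Hence $\cE\ge Q_f$. For $m=d$ and $f=\pm w$ this is the bound of \cite{AFHWZ}. Our main result is that nothing is lost in these bounds.

\head{Theorem}
{\em Let $d\ge3$. For every $M$, $\omega$ and $V$ as above, and every sector $\cS$,
\begin{equation}\label{main}
\cE(\cS)=\max\{\,Q_f(\cS):\ f\ \mbox{admissible}\,\}.
\end{equation}
In particular, the maximum is attained.}
\medskip

Let us make three comments. Firstly, take the optimal $f$ in (\ref{square}). A field is then a minimiser if and only if it satisfies $J=\widetilde A$ and $\widetilde A^2=V$. Along every minimising sequence, $J-\widetilde A\to0$ in $L^2$ and $V-\widetilde A^2\to0$ in $L^1$. The theorem does not assert that a minimiser exists.

Secondly, for constant $\nu$ the sectors form the group $\pi_d(M)$, and each $Q_f$ is additive. The admissible set is symmetric under $f\to-f$, so
\begin{equation}\label{linear}
\cE(ka)=|k|\,\cE(a),\qquad a\in\pi_d(M),\quad k\in\Z .
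\end{equation}
Identical solitons therefore have no binding energy, whatever the target space, and torsion classes have $\cE=0$.

Thirdly, allowing tails does not lower the infimum. If the restrictions of a smooth map to large spheres tend to $\nu$ in $C^1$, they can be joined to $\nu$ by collars of arbitrarily small volume. Such a map obeys the same bounds.

\section{The energy as a problem on target space}

For a chain $a=\sum n_i\sigma_i$ with distinct smooth simplices $\sigma_i$, put $F(a)=\sum|n_i|F(\sigma_i)$. Define
\begin{equation}
\|a\|=\inf_{b\ {\rm integer}}F(a+\partial b),\qquad
\|a\|_\R=\inf_{b\ {\rm real}}F(a+\partial b),
\end{equation}
where $b$ runs over finite smooth $(d+1)$-chains. We shall prove that, for a suitable admissible $f$,
\begin{equation}\label{chain}
\cE\le\|c\|\le\|c\|_\R=Q_f .
\end{equation}
Together with (\ref{square}), this gives the theorem. The first inequality is Lemma 2 and the equality is Lemma 3. The middle inequality is the subject of Section IV.

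\subsection{Chains and multiplicities}

The function $\|\cdot\|$ is symmetric and subadditive on integer $d$-chains. Let $G$ be the complete normed abelian group obtained by dividing out the chains of norm zero and completing. Boundaries vanish in $G$, and so do simplices with $F=0$.

For a smooth $d$-chain $P$ in $\R^d$, let $\deg_P(y)$ be the signed number of preimages of $y$, which is defined for almost every $y$.

\head{Lemma 1}
{\em If $\sigma:\Delta\to M$ is a smooth $d$-simplex and $P$ is a smooth integer $d$-chain in $\Delta$, then}
\begin{equation}\label{deg}
\|\sigma_\#P\|\le\int_\Delta|\deg_P|\;w(\sigma)\,|\sigma^*\omega| .
\end{equation}

\noindent{\bf Proof.}
Suppose first that $P$ is affine. Triangulate $\Delta$ so that the $(d-1)$-skeleton $L$ contains the boundaries of all simplices of $P$. The group $H_d(\Delta,L)$ is free on the $d$-cells $\Delta_i$, and the coefficients $n_i$ of $P$ are the values of $\deg_P$. Affine chains compute the homology of polyhedra, so
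\[
P=\sum n_i\Delta_i+\partial b+r
\]
with $b$ and $r$ affine and $r$ lying in $L$. As $F(\sigma_\#r)=0$, we obtain (\ref{deg}). In particular, subdividing a simplex does not change its class in $G$, and reordering its vertices changes the class only by the sign of the permutation.

For smooth $P$, subdivide its simplices uniformly with mesh $1/j$, and let $P_j$ be the affine interpolation. By the straight-line homotopy, the subdivided chain differs from $P_j$ by a boundary plus a chain $r_j$, the prism over the subdivided boundary of $P$. This prism has $O(j^{d-1})$ simplices, each of volume $O(j^{-d-1})$. Hence $F(\sigma_\#r_j)\to0$, and $\deg_{P_j}\to\deg_P$ in $L^1$. Letting $j\to\infty$ proves (\ref{deg}).
\done

The functions $\deg_P$ are dense among the integer-valued $L^1$ functions on $\Delta$. By Lemma 1, the assignment $\deg_P\mapsto\sigma_\#P$ extends to a continuous homomorphism $u\mapsto\sigma[u]\in G$, with
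\begin{equation}\label{ext}
\|\sigma[u]\|\le\int_\Delta|u|\,w(\sigma)\,|\sigma^*\omega| .
\end{equation}
This allows us to cut a simplex into measurable pieces.

\subsection{From chains to fields}

This is the only step that uses $d\ge3$. Its topological part adapts White's theorem \cite{White}.

\head{Lemma 2}
{\em If $d\ge3$, then $\cE\le\|c\|$.}

\medskip
\noindent{\bf Proof.}
Let $c'=c+\partial b=\sum n_i\sigma_i$, with $b$ an integer chain. We first construct a Lipschitz map $\psi:\Delta\to M$, homotopic to $c$ relative to $\partial\Delta$, such that
\begin{equation}\label{psi}
\int_\Delta w(\psi)\,|\psi^*\omega|=F(c').
\end{equation}

Take one cell for each distinct simplex among $c$, the simplices of $b$ and all their faces. Gluing along faces gives a finite complex $K$ with a Lipschitz map $p:K\to M$. Attach finitely many 1-cells and 2-cells to make $K$ connected and simply connected. The map $p$ extends over them, because $M$ is simply connected. Let $K'$ and $L$ be the skeleta of dimensions $d$ and $d-1$. Since $d\ge3$, the new cells lie in $L$, and $L$ is simply connected. By the relative Hurewicz theorem \cite{Hatcher}, homotopy classes of maps $(\Delta,\partial\Delta)\to(K',L)$ correspond bijectively to cellular $d$-chains.

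Start with the characteristic map of the cell $c$. At an interior point, add to it the boundary spheres of the $(d+1)$-cells of $b$, with their multiplicities. These spheres are contractible in $K$. The homotopy class in $K$ relative to $\partial\Delta$ is therefore unchanged, while the cellular chain becomes $c'$.

The chain $c'$ is also represented by a second map. It sends disjoint small simplices of $\Delta$ onto the cells $\sigma_i$, using $|n_i|$ of them for $\sigma_i$ with orientation ${\rm sgn}\,n_i$, and it sends the rest of $\Delta$ into $L$. The two maps are homotopic as maps of pairs. The restriction of this homotopy to $\partial\Delta$ lies in $L$. Attaching it to the second map as a collar, we get a map homotopic to the first one relative to $\partial\Delta$.

As $L$ is a finite polyhedron, the part of this map with values in $L$ can be made Lipschitz without changing its boundary values. Let $\psi$ be the composition with $p$. On the part that factors through $L$, the differential of $\psi$ has rank less than $d$ almost everywhere. This proves (\ref{psi}).

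Next we adjust the volume of the base space. Extend $\psi$ by $\vp$ outside $\Delta$, and take a ball $B_R\supset\Delta$. Given a smooth function $\rho>0$ on $\overline B_R$, choose $R'$ with ${\rm vol}\,B_{R'}=\int\rho$. By the Dacorogna--Moser theorem \cite{DM}, there is a diffeomorphism $h:\overline B_R\to\overline B_{R'}$ with Jacobian $\rho$ and with $h(x)=R'x/R$ on the boundary. The map $\psi\circ h^{-1}$, continued by $\nu(x/|x|)$, is Lipschitz and homotopic to $\vp$. Its energy is
\begin{equation}\label{rho}
\frac12\int_{B_R}d^dx\,\Big(\frac{J_\psi^2}{\rho}+\rho\,w(\psi)^2\Big).
\end{equation}

For $\rho_\delta=(|J_\psi|+\delta)/(w(\psi)+\delta)$, this expression is at most $F(c')+O(\delta)$. The function $\rho_\delta$ lies between two positive constants, so it is the almost everywhere limit of smooth functions with the same bounds. Hence smooth choices of $\rho$ bring (\ref{rho}) below $F(c')+\epsilon$, for any $\epsilon>0$.

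Finally, mollify the map inside a larger ball and project back to $M$. The smooth approximations lie in the same sector, and their derivatives converge boundedly almost everywhere. Their energies therefore converge, and $\cE\le F(c')$.
\done

\subsection{From real chains to charges}

The next step is the duality argument of \cite{Federer}, together with a check that the resulting form is a multiple of $\omega$.

\head{Lemma 3}
{\em There is an admissible $f$ with $Q_f=\|c\|_\R$.}

\medskip
\noindent{\bf Proof.}
The function $\|\cdot\|_\R$ is a seminorm on real $d$-chains. By the Hahn--Banach theorem there is a linear functional $X$ with $|X|\le\|\cdot\|_\R$ and $X(c)=\|c\|_\R$. It vanishes on boundaries and satisfies $|X(\sigma)|\le F(\sigma)$. By Lemma 1 it respects subdivision and orientation.

In a relatively compact convex chart, Wolfe's theorem represents $X$ on affine simplices by a bounded closed form $\Omega$. The prism estimate in the proof of Lemma 1 shows that both $X$ and the integral of $\Omega$ are continuous under affine interpolation. So they agree on smooth simplices too. By uniqueness, the local forms agree on overlaps.

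The integral of $\Omega_\epsilon$ over an affine simplex is an average of $X$ over translates of that simplex. Shrink the simplex to a point $q$, and then let $\epsilon\to0$. At every Lebesgue point $q$ of $\Omega$ we obtain
\begin{equation}\label{point}
|\Omega_q(v_1,\dots,v_d)|\le w(q)\,|\omega_q(v_1,\dots,v_d)|\qquad\mbox{for all }v_1,\dots,v_d .
\end{equation}

If $\omega_q=0$, then $\Omega_q=0$. Otherwise, consider the ratio $\Omega_q/\omega_q$ near a $d$-tuple on which $\omega_q\ne0$. When only one vector varies, numerator and denominator are linear functionals. By (\ref{point}) the first vanishes on the kernel of the second, so the ratio is constant. Changing one vector at a time, we see that the ratio equals a constant $f(q)$ on an open set of $d$-tuples. The polynomial $\Omega_q-f(q)\omega_q$ then vanishes identically.

Putting $f=0$ where $\omega=0$, we have $\Omega=f\omega$ with $f$ measurable and $|f|\le w$. Thus $f$ is admissible and $X=X_f$.
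\done

\section{Flux tubes}

It remains to compare integer and real chains.

\head{Proposition}
{\em For every real $(d+1)$-chain $b$ we have $\|c\|\le F(c+\partial b)$. Hence $\|c\|=\|c\|_\R$.}
\medskip

The proof occupies this section. The chain $b$ is fixed throughout.

\subsection{Flux densities}

Let $S$ be the finite set consisting of $c$ and the $d$-dimensional faces of the simplices of $b$. Let $Y$ be the disjoint union, over $\sigma\in S$, of the open sets
\[
Y_\sigma=\{y\in{\rm int}\,\Delta:\ (\sigma^*\omega)_y\neq0\}.
\]
It carries the finite measure $\mu=|\sigma^*\omega|$ and the bounded function $w\circ\sigma$, which we again call $w$.

A real chain $a=\sum_{\sigma\in S}a_\sigma\sigma$ defines a function $u_a$ on $Y$, equal to $a_\sigma\,{\rm sgn}(\sigma^*\omega)$ on $Y_\sigma$. Then
\begin{equation}\label{Fu}
F(a)=\int_Yw\,|u_a|\,d\mu .
\end{equation}
Conversely, a bounded measurable integer-valued function $u$ on $Y$ defines an element of $G$,
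\begin{equation}
[u]=\sum_{\sigma\in S}\sigma\big[u\,{\rm sgn}(\sigma^*\omega)\big],
\end{equation}
where each function is extended by zero outside $Y_\sigma$. By (\ref{ext}), we have $[u_c]=c$ and $\|[u]\|\le\int w|u|\,d\mu$. In particular, $[u]$ is continuous under bounded almost everywhere convergence.

\subsection{Moving the flux}

Let $\tau:\Delta^{d+1}\to M$ be a simplex of $b$. On its domain we can write
\begin{equation}
\tau^*\omega=\iota_Z\,{\rm vol}
\end{equation}
for a smooth vector field $Z$, with flow $\Phi_t$. Let $\Sigma^-$ and $\Sigma^+$ be the sets of points in the open $d$-faces where $Z$ points strictly inwards and strictly outwards. The face maps identify these points with points of $Y$. Under this identification, $u_{\partial\tau}$ is the sum over the faces of $1_{\Sigma^+}-1_{\Sigma^-}$.

For $y\in\Sigma^-$, let $t(y)\in(0,\infty]$ be the first time at which the trajectory returns to the boundary. On the open set $O_t=\{y:t(y)>t\}$ consider the measure $\mu_t=|\Phi_t^*\tau^*\omega|$. It has a positive density, because $\Phi_t^*\iota_Z{\rm vol}=\iota_Z\Phi_t^*{\rm vol}$. The map $(y,t)\mapsto\Phi_t(y)$ is injective for $0<t<t(y)$, and it pulls the volume back to $d\mu_t\,dt$. Therefore
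\begin{equation}\label{vol}
\int_0^\infty\mu_t(O_t)\,dt\le{\rm vol}\,\Delta^{d+1}<\infty .
\end{equation}
There are three kinds of trajectories.

\medskip
{\em (i) Trajectories that first return outside $\Sigma^+$.} They return at a face of lower dimension, or at a point where $Z$ is tangent to a face. At a point of tangency the map $(z,t)\mapsto\Phi_t(z)$, with $z$ in the face, is critical. By Sard's theorem, all these trajectories together sweep out zero volume. Since $\mu_t$ has a positive density, their initial points form a $\mu$-null set.

\medskip
{\em (ii) Trajectories that first return in $\Sigma^+$.} By transversality their initial points form an open set, on which $t(y)$ is smooth. The map $T(y)=\Phi_{t(y)}(y)$ is a diffeomorphism onto an open subset of $\Sigma^+$. It pulls $\tau^*\omega$ back to a positive multiple of itself, so it preserves the orientation defined by $\omega$.

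Let $D$ be an affine simplex in the domain of $T$, and consider the tube
\begin{equation}
D\times[0,1]\to\Delta^{d+1},\qquad(y,s)\mapsto\Phi_{s\,t(y)}(y).
\end{equation}
Its wall, the image of $\partial D\times[0,1]$, is tangent to $Z$. Since $\iota_Z\tau^*\omega=0$, the wall has $F=0$. The two ends of the tube are therefore equal in $G$, that is, $[1_D]=[1_{T(D)}]$. By additivity and continuity,
\begin{equation}\label{move}
[v]=[v\circ T^{-1}]
\end{equation}
for every bounded integer-valued $v$ vanishing outside $\dom T$. Here $v\circ T^{-1}$ is extended by zero.

\medskip
{\em (iii) Trapped trajectories, with $t(y)=\infty$.} For an affine simplex $D\subset O_t$, use the tube that stops at time $t$. It gives $\|[1_D]\|\le C\mu_t(D)$, where $C=\max w\circ\tau$. By approximation, $\|[1_B]\|\le C\mu_t(O_t)$ for every measurable $B\subset O_t$. A set $B$ of trapped initial points lies in every $O_t$, and $\inf_t\mu_t(O_t)=0$ by (\ref{vol}). Hence $[1_B]=0$.

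\medskip
The same analysis applies to the reversed flow, starting from $\Sigma^+$. Let $Y_0\subset Y$ be the set of points that are trapped, in either direction, for some $\tau$. Let $\widehat w$ be zero on $Y_0$ and equal to $w$ elsewhere. By (iii),
\begin{equation}\label{hat}
\|[u]\|\le\int_Y\widehat w\,|u|\,d\mu .
\end{equation}
Splitting each $T$ according to its entry and exit faces, we obtain a finite family $\mathcal T$ of diffeomorphisms between open subsets of $Y$. Each satisfies (\ref{move}). Almost everywhere outside $Y_0$, the function $u_{\partial\tau}$ is a sum of terms $1_{T(\dom T)}-1_{\dom T}$ with $T\in\mathcal T$.

\subsection{Cancellation and transport}

Let $\gamma_1,\gamma_2,\dots$ list the identity and all finite compositions of the maps in $\mathcal T$ and their inverses, each on its natural domain. They all satisfy (\ref{move}). The {\em orbit} of $y$ is the set of its images under these maps. Define $\lambda_k>0$ by $\gamma_k^*\mu=\lambda_k\mu$, and put
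\begin{equation}\label{wstar}
w_*(y)=\inf\{\widehat w(\gamma_ky)\,\lambda_k(y):\ y\in\dom\gamma_k\}.
\end{equation}
This is the least cost of the flux at $y$ when it may be moved along its orbit. The function $w_*$ is measurable and $0\le w_*\le\widehat w$. The chain rule gives $w_*(\gamma_ky)\lambda_k(y)=w_*(y)$, so the measure $w_*\mu$ is invariant under every $\gamma_k$.

We first cancel flux of opposite signs, by an exhaustion argument of the kind introduced by Hopf in ergodic theory \cite{Hopf}. Start from $u_0=u_c$, which takes values in $\{0,\pm1\}$, and set
\begin{equation}
\begin{split}
D_k&=\{y\in\dom\gamma_k:\ u_{k-1}(y)=1,\ u_{k-1}(\gamma_ky)=-1\},\\
u_k&=u_{k-1}-1_{D_k}+1_{\gamma_kD_k}.
\end{split}
\end{equation}
Each step only replaces some values $\pm1$ by $0$. So $u_k$ converges pointwise to a function $u_\infty$, and (\ref{move}) gives
\begin{equation}\label{class}
[u_\infty]=[u_0]=c .
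\end{equation}
After step $k$ there is no $y$ with value $1$ at $y$ and value $-1$ at $\gamma_ky$, and this remains true later. Hence no orbit meets both $\{u_\infty=1\}$ and $\{u_\infty=-1\}$.

Let $s=1$ on the orbits that meet $\{u_\infty=1\}$, and $s=-1$ elsewhere. Then $s$ is measurable and constant on orbits, and $su_\infty=|u_\infty|$. The signed measure $sw_*\mu$ is invariant, so the integral $\int sw_*u_k\,d\mu$ does not depend on $k$. This measure also vanishes on $Y_0$. By the description of $u_{\partial\tau}$ above, $\int sw_*u_{\partial\tau}\,d\mu=0$ for each $\tau$. Using (\ref{Fu}), we find
\begin{equation}\label{lower}
\int_Yw_*|u_\infty|\,d\mu=\int_Ysw_*\,u_c\,d\mu=\int_Ysw_*\,u_{c+\partial b}\,d\mu\le F(c+\partial b).
\end{equation}
This is the only place where the real coefficients of $b$ enter.

Next we move the remaining flux to where it is cheapest. Fix $\epsilon>0$. Let $B_k$ be the set of $y$ for which $k$ is the first index with
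\[
y\in\dom\gamma_k,\qquad\widehat w(\gamma_ky)\,\lambda_k(y)<w_*(y)+\epsilon .
\]
These sets partition $Y$. By (\ref{move}) and (\ref{hat}),
\begin{equation}
\big\|[u_\infty1_{B_k}]\big\|=\big\|[(u_\infty1_{B_k})\circ\gamma_k^{-1}]\big\|\le\int_{B_k}(w_*+\epsilon)\,|u_\infty|\,d\mu .
\end{equation}
Summing over $k$ and using (\ref{class}) and (\ref{lower}), we get
\begin{equation}
\|c\|\le F(c+\partial b)+\epsilon\,\mu(Y).
\end{equation}
Letting $\epsilon\to0$ proves the proposition. This completes the proof of (\ref{chain}), and so of the theorem.
\done

\section{Target space transformations}

By the theorem, the energies of a theory are determined by its set of admissible forms $f\omega$. In this section $d\ge3$.

For $m=d$ every $d$-form is closed. Then $Q_f=\int_M f\deg_c\,\omega$, where $\deg_c(q)$ is the signed number of preimages of $q$. Optimising the sign of $f$ at each point gives
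\begin{equation}\label{equal}
\cE=\int_M\sqrt V\;|\deg_c|\;|\omega| .
\end{equation}
This contains the skyrmion and monopole energies of \cite{AFHWZ}, and it holds for an arbitrary vacuum set.

The field transformations of \cite{AFHWZ} relate targets of equal dimension. We can now remove this restriction.

\head{Corollary}
{\em Let $\pi:M\to N$ be a smooth fibre bundle with compact connected fibres. Suppose that $\omega=g\,\pi^*\omega_N$, where $g>0$ is smooth, and put
\begin{equation}\label{VN}
V_N(q)=\min_{\pi^{-1}(q)}g^2V .
\end{equation}
Then every sector $\cS$ of the theory $(M,\omega,V)$ has the same energy $\cE$ as the sector of $(N,\omega_N,V_N)$ that contains $\pi\circ\cS$.}

\medskip
\noindent{\bf Proof.}
The space $N$ is simply connected and $V_N$ is continuous. Let $f$ be admissible on $M$. In a local trivialisation, $f\omega$ contains no differentials of the fibre coordinates. Closedness then says that its coefficients have zero weak derivatives along the fibres. As the fibres are connected, $f\omega=\pi^*(f_N\omega_N)$ with $f_N\omega_N$ closed. We take $f_N=0$ where $\omega_N=0$.

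For almost every $q$, the inequality $|f_N(q)|\le g\sqrt V$ holds almost everywhere on the fibre over $q$. By continuity, $|f_N|\le\sqrt{V_N}$, so $f_N$ is admissible. Conversely, an admissible $f_N$ gives the admissible function $f=(f_N\circ\pi)/g$. Corresponding forms have equal charges, and (\ref{main}) gives the claim.
\done

When $\pi$ is a diffeomorphism, this is a change of field variables combined with the rescaling $A\to gA$, $\widetilde A\to g^{-1}\widetilde A$ of \cite{AFHWZ}. In general the bundle need not have a section, and the minimum in (\ref{VN}) need not be reached along a continuous one. So the equality of the energies cannot be obtained just by lifting solutions. If $\dim N=d$, then (\ref{equal}) gives the energy explicitly.

\section{Examples in three dimensions}

\subsection{Two chiral fields}

Take $M=SU(2)\times SU(2)$ and $\pi(U_1,U_2)=U_1U_2$. Let $\omega$ be the pullback of the volume form of the unit sphere $SU(2)=S^3$, and let
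\begin{equation}
V=\tr(1-U_1)+\tr(1-U_2).
\end{equation}
The sectors are labelled by two degrees $(k_1,k_2)$, and $U=U_1U_2$ has degree $k_1+k_2$.

Write $U=e^{i\xi\,\vec n\cdot\vec\tau}$ with $0\le\xi\le\pi$. On the fibre over $U$ we have
\[
\tr U_1+\tr U_2=\tr\big((1+U^{-1})U_1\big),
\]
whose maximum is $4\cos(\xi/2)$. Thus $V_N=8\sin^2(\xi/4)$, and
\begin{equation}
\cE=8\sqrt2\,\pi\,|k_1+k_2|\int_0^\pi\sin\frac\xi4\,\sin^2\xi\,d\xi
=\frac{1024\,\pi}{63}\,(\sqrt2-1)\,|k_1+k_2| .
\end{equation}
For $U\ne-1$ the fibre minimum is reached only at $U_1=U_2=U^{1/2}$. This has no continuous extension to $U=-1$, so the skyrmions of the reduced theory do not lift continuously to the minimum. Their energy is nevertheless the exact infimum of the six-field theory in every sector.

\subsection{The BPS Skyrme model with $N$ flavours}

Take $M=SU(N)$, and let $\omega$ be a nonzero real multiple of $\tr(U^{-1}dU)^3$. Then $J$ is proportional to the baryon density. Let $V\ge0$ be any continuous potential with $V(1)=0$. For $N=2$ this is the BPS Skyrme model \cite{BPSSk}, and (\ref{equal}) gives its known energies.

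Now let $N\ge3$. The covectors $\theta$ at the identity with $\theta\wedge\omega=0$ form a subspace invariant under the adjoint action. The Lie algebra is simple, so this subspace is either zero or everything. In the second case $\omega$ would have top degree, which is false for $N\ge3$. By invariance, the bundle map $\theta\mapsto\theta\wedge\omega$ is injective everywhere, and so it has a smooth left inverse.

Since $\omega$ is closed, an admissible $f$ obeys $df\wedge\omega=0$, and hence $df=0$. Thus $f$ is constant. The condition $|f|\le\sqrt V$ near the vacuum forces $f=0$. The theorem now gives
\begin{equation}\label{zero}
\cE(B)=0\qquad\mbox{for every baryon number $B$ and every $N\ge3$}.
\end{equation}
For $B\ne0$ the infimum is not attained, because $E=0$ would imply $J=0$. In particular, the embedded $SU(2)$ solitons are not ground states, and no choice of potential restores a topological bound.

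The same proof applies to every compact simply connected simple group of dimension greater than three. Note that (\ref{zero}) uses the sharpness statement of the theorem. The absence of a Bogomolnyi bound would not by itself imply it.

\section{Limits of the converse}

\subsection{Two dimensions}

Let $d=2$ and $M=\mathbb C$, with $\omega$ the area form and
\begin{equation}
V(v)=\big(|v-1|^2-1\big)^2\big(|v+1|^2-1\big)^2 .
\end{equation}
The vacuum consists of two circles touching at the origin. Let $\nu$ be a smooth loop representing their commutator. It has winding number zero about every point off the circles, so $Q_f=0$ for all admissible $f$.

Suppose that a field missed one point in each of the two open discs. Then $\nu$ would be contractible in the twice punctured plane. This is impossible, since the fundamental group of that space is free on the two circles. Every field therefore covers one of the discs, and
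\begin{equation}
\cE\ge\int_{|v-1|<1}\sqrt V\,\omega>0 .
\end{equation}
So (\ref{main}) fails for $d=2$, even with two fields.

\subsection{Two forms}

Let $d=3$, and replace $J^2$ in (\ref{E}) by $J_1^2+J_2^2$, where $J_i\,d^3x=\vp^*\omega_i$. Let $W\subset\R^4$ be a tubular neighbourhood of an embedded $\R P^2$, and take
\begin{equation}
M=\{(y,z)\in\R^4\times\R^2:\ y\in W\ \mbox{or}\ |z|>1\}.
\end{equation}
This space is homotopy equivalent to the join of $\R P^2$ and $S^1$, which is the double suspension of $\R P^2$. It is simply connected and $H_3(M;\Z)=\Z_2$. Hence, for constant $\nu$, every closed 3-form has zero charge.

Describe $\R P^2$ by unit vectors $\pm(n_1,n_2,n_3)$. Extend the functions $h_1=n_1^2$ and $h_2=n_2^2$ to $W$ by the retraction onto $\R P^2$. Choose a nonzero smooth function $\chi(z)\ge0$ supported in $|z|<1$, and define the closed forms
\begin{equation}
\omega_i=\chi(z)\,dh_i\wedge dz_1\wedge dz_2,\qquad i=1,2 .
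\end{equation}
Let $V=V(z)$ equal $1$ for $|z|\le1$ and $0$ for $|z|\ge2$.

Write $S^3=(S^1\times D^2)\cup(D^2\times S^1)$. Map the first solid torus to the product of a non-contractible loop in $\R P^2$ and the disc $|z|\le2$. Map the second to the product of a disc in $\R^4$ spanning this loop and the circle $|z|=2$. This defines a sector, with base point in the second solid torus.

For any field in this sector and almost every $z$ with $|z|<1$, the preimage of $W\times\{z\}$ is a closed one-manifold. Its class in $H_1(W;\Z_2)$ is a homotopy invariant, and it is nonzero. So the preimage contains a loop whose image in $\R P^2$ lifts to a path from some $n$ to $-n$. Some component has $n_i^2\ge1/3$ at both ends of this path and vanishes in between. As $n_3^2=1-h_1-h_2$, the image of the path under $(h_1,h_2)$ has length at least $\sqrt2/3$. The coarea formula gives
\begin{equation}
E\ge\int d^3x\,\sqrt{V\,(J_1^2+J_2^2)}\ \ge\ \frac{\sqrt2}{3}\int\chi(z)\,d^2z>0 .
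\end{equation}
The energy is thus bounded away from zero in a sector where every closed form has zero charge. The step that breaks down is that of Section IV, since the wall of a flux tube of $\omega_1$ need not be free for $\omega_2$.

\section{Conclusions}

We have shown that generalised self-duality gives the exact energies of the theories (\ref{E}) in three or more dimensions. For any number of fields and any vacuum structure, the infimum in each sector is the charge of a closed form $f\omega$ with $f^2\le V$, and every minimiser is self-dual. This yields a linear energy law, a transformation between theories with different numbers of fields, and the absence of ground states with nonzero baryon number in the BPS Skyrme model with three or more flavours.

Several questions remain. We have not determined when the infimum is attained, nor when the optimal $f$ can be chosen continuous. It would be useful to know which families of several forms still satisfy (\ref{main}), and what replaces it in two dimensions, where the example above shows that non-abelian topology contributes to the energy. Finally, (\ref{zero}) raises the question of how the soliton masses of a three-flavour near-BPS model scale as its remaining terms are switched off.

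\end{document}
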